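\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{alemma}{Lemma}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\title{Uniqueness and Multiplicity in Pay-as-Bid Auctions\\with Asymmetric Private Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper asks whether the uniqueness of equilibrium in asymmetric first-price auctions extends to the sale of several identical units to bidders who each want one. It does not. With two units and sufficiently many risk-neutral bidders, there can be two equilibria in strictly increasing strategies, even though values are independent and private, their densities are smooth and positive on a common interval, and the reserve price binds. Uniqueness fails for every larger number of units as well. It survives, however, when there is exactly one more bidder than there are units: under a binding reserve price, the equilibrium is then essentially unique for any number of asymmetric bidders.
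\end{abstract}

\section{Introduction}

A seller with several identical licenses, contracts or slots often awards them to the highest bidders and charges each winner his own bid. The bidders in such a \emph{pay-as-bid} auction are rarely alike. Incumbents and entrants, or large and small firms, are known to draw their values from different distributions.

To predict revenue or evaluate a reserve price, one needs to know whether these distributions determine behavior. With one unit, they do. If values are independent, have smooth positive densities on a common interval, and can fall below the reserve price, the first-price auction has a unique equilibrium for any number of asymmetric bidders (Lebrun, 1999, 2006; see also Maskin and Riley, 2003). With several units, uniqueness is known for identical bidders (Chawla and Hartline, 2013). For several units and asymmetric bidders with single-unit demand, I know of neither a general uniqueness theorem nor a counterexample.

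I show that the one-unit theorem does not extend (Theorem~\ref{multi}). With two units and enough bidders, there are distributions that meet all of its assumptions and admit two equilibria. Both are in continuous, strictly increasing strategies, and they give the highest types different payoffs. Ties, weakly dominated bids and irregular behavior at the lowest value play no role. A variant of the example works for every larger number of units.

To see what changes, raise the highest bid slightly and follow the first-order conditions down to lower bids. With one unit, every bidder's chance of winning at every bid falls, so only one highest bid is consistent with the reserve price. With two units, a change that hurts one bidder can help another further down. This effect is small, but suitable asymmetries compound it until the initial change reverses its sign. Two different highest bids can then lead to the same reserve price.

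Uniqueness does hold when there are $n$ bidders and $n-1$ units, so that at most one bid loses (Theorem~\ref{unique}). This result needs neither densities nor a common support. Its proof must allow a bidder to skip intervals of bids, which rules out a pointwise comparison of first-order conditions. I use instead a monotone functional of a pair of equilibria.

The counterexample is an existence result. It uses many bidders, and I do not determine the smallest number for which uniqueness fails.

\emph{Outline.} Section~\ref{model} sets up the auction. Section~\ref{analysis} treats the case of one loser, and Section~\ref{large} constructs multiple equilibria. Section~\ref{discussion} discusses earlier work and an application. The appendices contain the proofs.

\section{Model}\label{model}

\paragraph{Bidders and values.} There are $k$ identical units and $n>k$ risk-neutral bidders, each of whom wants one unit. Bidder $i$ privately knows his value, or \emph{type}. Values are independent, and his distribution function $F_i$ is continuous and strictly increasing on a bounded support $[\underline v_i,\overline v_i]$. The reserve price is $r<\min_i\overline v_i$. It \emph{binds} if $\underline v_i<r$ for every $i$.

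\paragraph{Auction and payoffs.} Each bidder abstains or submits a bid of at least $r$. The $k$ highest bids win, with ties broken uniformly at random. A winner earns his value less his bid, and everyone else earns zero.

\paragraph{Equilibrium.} An \emph{equilibrium} is a profile of possibly mixed strategies in which almost every type of every bidder plays a best response. Existence in such auctions is well understood (Reny, 1999; Jackson and Swinkels, 2005). The equilibrium is \emph{essentially unique} if any two equilibria agree outside null sets of types.

\paragraph{Bid distributions and winning probabilities.} For $b\geq r$, let $G_i(b)$ be the probability that bidder $i$ abstains or bids at most $b$, and let $\varphi_i:=F_i^{-1}\circ G_i$. Let $W_i(G)$ be the probability that at most $k-1$ of his opponents bid higher, when each opponent $j$ does so with probability $1-G_j$. Write $R_i:=1/W_i$. The first-order conditions are
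\begin{equation}\label{foc}
\frac{d}{db}\ln W_i(G(b))=\frac{1}{\varphi_i(b)-b},\qquad i=1,\dots,n.
\end{equation}
Suppose that every $G_i$ is continuous and strictly increasing on $[r,\overline b]$, that $G_i(r)=F_i(r)$ and $G_i(\overline b)=1$, and that (\ref{foc}) holds on $(r,\overline b)$. Then the $\varphi_i$ are the inverse bid functions of an equilibrium. Indeed, at bids $b<v$, the log payoff of type $v$ has slope $1/(\varphi_i(b)-b)-1/(v-b)$, which has the sign of $v-\varphi_i(b)$.

For vectors, $x\gg0$ means that every component is positive, and $\one$ is the vector of ones.

\section{Equilibrium Analysis}\label{analysis}

In this section, $k=n-1$ and the reserve price binds. A bidder then loses only if all his opponents outbid him, so $1-W_i=\prod_{j\neq i}(1-G_j)$.

\subsection{Characterization}

\begin{Lemma}\label{structure}
In every equilibrium, types below $r$ abstain, types above $r$ bid, and higher types bid weakly more. Moreover:
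\begin{enumerate}[(i)]
\item All bid supports have the same maximum $\overline b\in(r,\min_i\overline v_i)$. No bidder has an atom above $r$, and at most one has an atom at $r$.
\item Let $E_i$ be the greatest convex minorant of $b\mapsto R_i(G(b))$ on $[r,\overline b]$. Then $E_i=R_i$ at $r$ and on bidder $i$'s bid support. On $(r,\overline b)$, we have $E_i>1$, $\varphi_i(b)>b$ and
\begin{equation}\label{envelope}
-\frac{E_i'(b)}{E_i(b)}=\frac{1}{\varphi_i(b)-b}.
\end{equation}
\end{enumerate}
\end{Lemma}

\emph{Proof}. See Appendix~\ref{pf structure}.
\medskip

In the plane of bids and reciprocal winning probabilities, the indifference curves of type $v$ are lines through $(v,0)$. A bidder therefore skips every bid at which $R_i$ lies above its convex minorant. Equation (\ref{envelope}) is the form of the first-order condition that remains valid across these gaps.

\subsection{Uniqueness}

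\begin{Theorem}\label{unique}
If $k=n-1$ and the reserve price binds, the equilibrium is essentially unique.
\end{Theorem}

\emph{Proof}. See Appendix~\ref{pf unique}.
\medskip

The probability that everyone bids above $b$ summarizes the competition at $b$. Given two equilibria, consider the bids at which this probability is higher in the first. The proof bounds each bidder's relative activity on this set of bids and sums the bounds into a monotone functional. The boundary conditions force the functional to vanish, and an integer-valued derivative of it then shows that the set is empty.

\section{Large Auctions and Multiplicity}\label{large}

\begin{Theorem}\label{multi}
There is $N_0$ such that, whenever $k\geq2$ and $n-k\geq N_0$, some value distributions and reserve price admit two equilibria with different highest bids. In both, bids are continuous and strictly increasing in values above $r$. Moreover:
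\begin{enumerate}[(i)]
\item If $k=2$, the densities are positive and infinitely differentiable on a common compact interval, and the reserve price binds.
\item If $k\geq3$, the densities are piecewise continuous, bounded, and bounded away from zero on their supports. Exactly $k-2$ bidders always have values above $r$.
\end{enumerate}
\end{Theorem}

\emph{Proof}. Part (i) follows from Lemmas~\ref{closing} and~\ref{crowd} and Proposition~\ref{moves} below. For part (ii), see Appendix~\ref{pf more units}.
\medskip

For the rest of this section, $k=2$.

\subsection{Reversing Paths}

I choose bid distributions first and then recover the value distributions that rationalize them. Let $t:=-b$, so that time runs down the bids, and let $x_j:=-\ln G_j$. Put
\begin{equation}\label{rho}
\rho_j(x):=-\ln W_j=\sum_{l\neq j}x_l-\ln\Big(1+\sum_{l\neq j}(e^{x_l}-1)\Big),\qquad K(x):=D\rho(x).
\end{equation}
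A \emph{path} is a $C^1$, piecewise $C^2$ function $x:[t_0,t_1]\to(0,\infty)^n$ with $x'\gg0$ and $R_j''>0$ for every $j$. Here primes are time derivatives, one-sided where necessary.

Along a path, $v_j:=R_j/R_j'-t$ has derivative $-R_jR_j''/(R_j')^2<0$. Setting $F_j(v_j(t)):=G_j(t)$ therefore defines a piece of a value distribution with positive density, for which the path solves (\ref{foc}). Keep these distributions fixed. A first-order perturbation $\delta$ of this solution obeys
\begin{equation}\label{linear}
\omega=K\delta,\qquad \omega_j'=\kappa_j\delta_j,\qquad \kappa_j:=\frac{R_j''}{R_jx_j'}.
\end{equation}
To check this, write (\ref{foc}) as $\rho_j'=1/(V_j(x_j)+t)$ with $V_j(x_j):=F_j^{-1}(e^{-x_j})$, and use $V_j'(x_j)x_j'=v_j'$. The matrix $K$ is invertible by Lemma~\ref{signature}.

The number $\omega_j$ is the proportional fall in bidder $j$'s chance of winning at a given bid. I aggregate these numbers by
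\[
J:=\sum_jW_jG_jx_j'\,\omega_j.
\]
The perturbation that starts from $\delta(t_0)=x'(t_0)$, a small upward shift of all bids, has $J(t_0)>0$. I call the path \emph{reversing} if this perturbation has $J(t_1)<0$. Increasing affine changes of time preserve all these notions.

\begin{Lemma}\label{closing}
If a reversing path exists for $n\geq3$ bidders, then the conclusion of Theorem~\ref{multi}(i) holds for $n$ bidders.
\end{Lemma}

\emph{Proof}. See Appendix~\ref{pf closing}.

\subsection{A Crowd of Small Bidders}

To find a reversing path, I single out bidders $1,\dots,m$ and make the others a \emph{crowd} of identical small bidders, indexed collectively by $0$. The crowd reduces (\ref{linear}) to a finite sequence of linear maps, which I now define.

A \emph{configuration} consists of $p_1\in(0,1)$ and \emph{weights} $w_2,\dots,w_m\in(0,1)$. It determines \emph{shares}: for $j\geq2$, $p_j$ is the smaller root of
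\[
p_j(1-p_j)=w_j\,p_1(1-p_1).
\]
The configuration is \emph{feasible} if $\sum_{j=1}^mp_j<1$. In the limit that I use, $w_j=W_j/W_1$, and $p_j$ is bidder $j$'s share of the total odds of bidding higher. The crowd holds the remaining share, but each of its members has share $p_0:=0$. Define matrices indexed by $0,\dots,m$ by
\begin{gather*}
B(p)_{jl}:=1-p_j-p_l\ \ (j\neq l),\qquad B(p)_{00}:=1,\qquad B(p)_{jj}:=0\ \ (j\geq1),\\
K(p):=\diag\Big(\frac1{1-p_j}\Big)B(p).
\end{gather*}

A \emph{move} specifies a set $A\subseteq\{1,\dots,m\}$ that contains bidder~1 and at least one other bidder. It also specifies a new feasible configuration, in which the weights in $A$ are unchanged and all other weights are strictly lower. The move replaces $\omega$ by $K(p)\delta$, where $p$ is the new vector of shares and $\delta$ is the unique vector with
\begin{equation}\label{move}
\delta_j=0\quad(j\notin A),\qquad (K(p)\delta)_j=\omega_j\quad(j\in A).
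\end{equation}
In economic terms, the values of the bidders in $A$ stay nearly constant over a range of bids, so that $\kappa_j\approx0$ and they keep their $\omega_j$. The other bidders' values fall, which drives their $\delta_j$ to zero.

\begin{Lemma}\label{crowd}
Suppose that a finite sequence of moves, starting from some feasible configuration and $\omega=\one$, ends with $\omega_0<0$. Then a reversing path exists for every sufficiently large $n$.
\end{Lemma}

\emph{Proof}. See Appendix~\ref{pf crowd}.

\subsection{Reversing the Sign}

\begin{Proposition}\label{moves}
For some $m$, there is a sequence of moves as required in Lemma~\ref{crowd}.
\end{Proposition}

\emph{Proof}. See Appendix~\ref{pf moves}.
\medskip

When all shares are near zero, the crowd almost surely takes one unit. A move then gives everyone outside $A$ the number $\sum_{j\in A}\omega_j/(|A|-1)$, as it would in a one-unit auction, and no sign can change. When two bidders hold almost all the shares, some coefficients of a move are negative. The proof alternates between these two regimes.

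\section{Discussion}\label{discussion}

\subsection{Related Literature}

The closest results are the one-unit uniqueness theorems of Lebrun (1999, 2006) and Maskin and Riley (2003), and their counterpart for discrete values by Shen, Wang and Zuo (2019). They rest on the monotonicity of the solution of (\ref{foc}) in the highest bid. Theorem~\ref{multi} shows that this property and its conclusion both fail with two units. Theorem~\ref{unique} recovers the conclusion for one loser.

The multi-unit model goes back to Vickrey (1962). Chawla and Hartline (2013) prove uniqueness for identical bidders, so asymmetry is essential to Theorem~\ref{multi}. With asymmetric bidders, Swinkels (1999) and Hartline, Shah and vonAllmen (2026) study efficiency in large auctions. The latter also prove continuity and monotonicity properties of equilibrium bid distributions, which are related to Lemma~\ref{structure}(i). Anderson and Holmberg (2023) study single-unit demand with uncertain supply, and Pycia and Woodward (2023) prove uniqueness for a divisible good and symmetrically informed bidders.

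Several tools are borrowed. Recovering values from bids is the inversion of Guerre, Perrigne and Vuong (2000). Fibich and Gavish (2012) treat the lowest bid of a first-price auction as a saddle point with one exceptional direction. Li (2023) isolates such a direction by Sylvester's law of inertia to prove uniqueness in a many-player war of attrition. I use these two arguments in the proofs of Lemmas~\ref{closing} and~\ref{accel}. Lemma~\ref{signature}(a) is an instance of the signature property of Lorentzian polynomials (Br\"and\'en and Huh, 2020), which I prove directly. Differentiating positive parts, as in the proof of Theorem~\ref{unique}, is familiar from Kruzhkov (1970).

\subsection{An Application}

Counterfactuals for asymmetric auctions are often computed by guessing the highest bid, integrating (\ref{foc}) downward, and adjusting the guess until the lower boundary condition holds (Marshall et al., 1994). With one winner or one loser and a binding reserve price, any equilibrium found is the only one. In general, it need not be, and smooth estimated densities give no guarantee. Whether multiplicity can occur in small auctions, such as two units and four bidders, remains open.

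\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, E., and P. Holmberg (2023). Multi-unit auctions with uncertain supply and single-unit demand. IFN Working Paper 1460.

Br\"and\'en, P., and J. Huh (2020). Lorentzian polynomials. \emph{Annals of Mathematics} 192, 821--891.

Chawla, S., and J. Hartline (2013). Auctions with unique equilibria. \emph{ACM Conference on Electronic Commerce}, 181--196.

Fibich, G., and N. Gavish (2012). Asymmetric first-price auctions: A dynamical-systems approach. \emph{Mathematics of Operations Research} 37, 219--243.

Guerre, E., I. Perrigne, and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68, 525--574.

Hartline, J., A. Shah, and M. vonAllmen (2026). Robust analysis of first-price auctions with large supply. arXiv:2611.10294.

Jackson, M., and J. Swinkels (2005). Existence of equilibrium in single and double private value auctions. \emph{Econometrica} 73, 93--139.

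Kruzhkov, S. (1970). First order quasilinear equations in several independent variables. \emph{Mathematics of the USSR-Sbornik} 10, 217--243.

Lebrun, B. (1999). First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review} 40, 125--142.

Lebrun, B. (2006). Uniqueness of the equilibrium in first-price auctions. \emph{Games and Economic Behavior} 55, 131--151.

Li, H. (2023). Multiple-player war of attrition with asymmetric private values. arXiv:2302.09427.

Marshall, R., M. Meurer, J.-F. Richard, and W. Stromquist (1994). Numerical analysis of asymmetric first price auctions. \emph{Games and Economic Behavior} 7, 193--220.

Maskin, E., and J. Riley (2003). Uniqueness of equilibrium in sealed high-bid auctions. \emph{Games and Economic Behavior} 45, 395--409.

Pycia, M., and K. Woodward (2023). A case for pay-as-bid auctions. Working paper.

Reny, P. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica} 67, 1029--1056.

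Shen, W., Z. Wang, and S. Zuo (2019). Bayesian Nash equilibrium in first-price auction with discrete value distributions. arXiv:1906.09403.

Swinkels, J. (1999). Asymptotic efficiency for discriminatory private value auctions. \emph{Review of Economic Studies} 66, 509--528.

Teschl, G. (2012). \emph{Ordinary Differential Equations and Dynamical Systems}. American Mathematical Society.

Vickrey, W. (1962). Auctions and bidding games. In \emph{Recent Advances in Game Theory}. Princeton University.
\par\endgroup

\appendix
\section{Preliminaries}

The two lemmas in this appendix concern $k=2$ and $n\geq3$. Call a symmetric matrix \emph{Lorentzian} if one of its eigenvalues is positive and all the others are negative. Let $S(p)$ be the matrix with diagonal entries $(1-p_j)^2$ and off-diagonal entries $p_jp_l$, where $j,l\geq1$.

\begin{alemma}[Signature]\label{signature}
\leavevmode
\begin{enumerate}[(a)]
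\item For $x\gg0$, the matrix $B:=\diag(W_jG_j)K(x)$ is Lorentzian, with zero diagonal and positive off-diagonal entries.
\item Let $p\geq0$ and $\sum_jp_j<1$. Then $S(p)$ is positive definite and $B(p)$ is Lorentzian. If $A\subseteq\{1,\dots,m\}$ and $|A|\geq2$, then $B(p)_{AA}$ is Lorentzian, and the block of $B(p)^{-1}$ on the complement of $A$ is negative definite.
\end{enumerate}
\end{alemma}

\begin{proof}
Let $o_j:=p_j/(1-p_j)$. Dividing row and column $j$ of $S(p)$ by $1-p_j$ gives a matrix with unit diagonal and off-diagonal entries $o_jo_l$. With $q:=\sum_{l\neq j}p_l\leq1-p_j$, we have $o_j\sum_{l\neq j}o_l\leq o_jq/(1-q)\leq1$ when $p_j>0$. One of these inequalities is strict if $\sum_jp_j<1$, or if $\sum_jp_j=1$ and $p\gg0$ has at least three components. In both cases, diagonal dominance makes $S(p)$ positive definite.

(a) Let $y_j:=1/G_j-1$. For $j\neq l$, $B_{jl}=(\prod_iG_i)\sum_{i\neq j,l}y_i$. So $B$ is a positive multiple of $(\one-p)(\one-p)^\top-S(p)$, where $p:=y/\sum_iy_i$. It is negative definite on a hyperplane, and $\one^\top B\one>0$. Hence it is Lorentzian.

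(b) The quadratic form of $B(p)$ is $(\sum_{j\geq0}(1-p_j)u_j)^2$ minus that of $S(p)$ in $u_1,\dots,u_m$. The same argument therefore applies to $B(p)$ and $B(p)_{AA}$. The Schur complement of $B(p)_{AA}$ is then negative definite, and its inverse is the stated block.
\end{proof}

\begin{alemma}[Acceleration]\label{accel}
Let $\gamma:[0,1]\to(0,\infty)^n$ be smooth, with derivative $\dot\gamma\gg0$. Traverse it at speed $du/dt=ce^{Mu}$, where $c>0$. For large $M$, this is a path. If $\delta$ solves (\ref{linear}) from a fixed initial value with $J\neq0$, then its final direction converges, as $M\to\infty$, to that of $\operatorname{sign}(J)\,\dot\gamma(1)$.
\end{alemma}

\begin{proof}
We have $R_j'=ce^{Mu}R_j(K\dot\gamma)_j$, so $d\ln R_j'/du=M+O(1)>0$. Let $\Theta:=\diag((B\dot\gamma)_j/\dot\gamma_j)$ and $Q:=B^{-1}\Theta$. In the variable $u$, (\ref{linear}) reads $\dot\delta=MQ\delta+O(|\delta|)$, uniformly in $M$.

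The matrix $Q$ is self-adjoint for the inner product given by $\Theta$. By Lemma~\ref{signature}(a) and Sylvester's law of inertia, one of its eigenvalues is positive and the others are negative. The positive one is $1$, because $Q\dot\gamma=\dot\gamma$.

Write $\delta=a\dot\gamma+e$, with $e$ orthogonal to $\dot\gamma$ in this inner product. Then $a$ has the sign of $\dot\gamma^\top B\delta$, which is that of $J$. Moreover, $\dot a=Ma+O(|\delta|)$, and the upper derivative of $|e|$ is at most $O(|\delta|)$. So $\varrho:=|e|/|a|$ satisfies
\[
\dot\varrho\leq-M\varrho+C(1+\varrho)^2,
\]
with $C$ independent of $M$. For large $M$, $\varrho$ stays bounded, $a$ keeps its sign, and $\varrho(1)=O(1/M)$.
\end{proof}

\section{Proofs for Section~\ref{analysis}}

Throughout this appendix, $y_j:=1-G_j$.

\subsection{Proof of Lemma~\ref{structure}}\label{pf structure}

\emph{Step 1 (participation).} Suppose that some bidders abstain with probability zero. With positive probability, all of them have values below $r$ and everyone else abstains. One of them then wins at a loss. Since a type below $r$ can never gain, a positive-probability set of types has a negative expected payoff, a contradiction.

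Hence every bid wins with probability at least some $q>0$. Types below $r$ abstain, and a type $v>r$ makes a bid $b$ with
\begin{equation}\label{margin}
v-b\geq q(v-r)\geq q(b-r).
\end{equation}
If $v<v'$ optimally bid $b$ and $b'$, adding their incentive constraints shows that $b'$ wins at least as often as $b$. So $b\leq b'$, since otherwise type $v$ would prefer $b'$.

\emph{Step 2 (the highest bid).} Let $\overline b$ be the smallest of the maxima of the bid supports. Against the bidder who attains it, every bid above $\overline b$ wins for sure, so no opponent makes such a bid. All maxima therefore equal $\overline b$. If everyone had an atom at $\overline b$, each would gain by bidding slightly more. So some bidder $j$ has no atom there, and $\overline b>r$. By (\ref{margin}), $\overline v_i>\overline b$ for every $i$.

Suppose that $i$ has an atom at $\overline b$. Bidder $j$ has optimal bids $b\uparrow\overline b$. Comparing them with bids just above $\overline b$ and using (\ref{margin}) gives $1-W_j=O(\overline b-b)$ at these bids. Then $1-W_i=(1-W_j)y_j/y_i=o(\overline b-b)$, so bidder $i$ gains by lowering his bid to $b$, a contradiction.

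\emph{Step 3 (other atoms).} If $i$ has an atom at $b_0<\overline b$, every opponent's winning probability jumps just above $b_0$. So no opponent has an atom at $b_0$. If $b_0>r$, then by (\ref{margin}) no opponent bids in some interval $(b_0-\epsilon,b_0]$, and $i$ gains by bidding less. This proves (i).

\emph{Step 4 (the minorant).} A type $v$ with payoff $U$ has the line $b\mapsto(v-b)/U$, which lies weakly below $R_i$ and touches it at his bid. So $E_i=R_i$ on the bid support. Equality also holds at both endpoints, as for any continuous function. Since $E_i(\overline b)=1$ and $E_i=R_i>1$ at points arbitrarily close to $\overline b$, $E_i$ is strictly decreasing.

Take a supporting line of $E_i$ at $b\in(r,\overline b)$, and let $v>b$ be its zero. The line of a type $v'>v$ is weakly below it at $b$, and the ratio of the former to the latter is strictly increasing. So type $v'$ does not bid below $b$. Likewise, no type below $v$ bids above $b$. Thus $G_i(b)=F_i(v)$, and $v=\varphi_i(b)$ because $0<G_i(b)<1$. The supporting line is therefore unique, which gives (\ref{envelope}). \qed

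\subsection{Proof of Theorem~\ref{unique}}\label{pf unique}

Take two equilibria, mark the second by tildes, and let $b^*$ be the smaller of their highest bids. Let $L_j:=1-1/E_j$. On $[r,b^*)$, define
\[
a_j:=\ln\frac{y_j}{\tilde y_j},\qquad e_j:=\ln\frac{L_j}{\tilde L_j},\qquad s_j:=a_j+e_j,\qquad D:=\sum_ja_j.
\]
These functions are continuous and have bounded variation on compact subintervals, where $e_j$ is also absolutely continuous. By Lemma~\ref{structure}(ii), $y_jL_j\leq\prod_ly_l$, with equality at $r$ and on the bid support of $j$. Hence
\begin{equation}\label{contact}
s_j\geq D\text{ on the support of }G_j,\qquad s_j\leq D\text{ on the support of }\tilde G_j,\qquad s_j(r)=D(r).
\end{equation}

\emph{Step 1 (a monotone functional).} For $\theta\geq0$, let
\[
\Lambda_\theta:=\sum_j\big[(s_j-\theta)^+-(e_j-\theta)^+\big]-(D-\theta)^+.
\]
Measure all increments in the direction of falling bids. The chain rule gives
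\begin{equation}\label{dLambda}
d\Lambda_\theta=\sum_j\big(1_{s_j>\theta}-1_{D>\theta}\big)\,da_j+\sum_j\big(1_{s_j>\theta}-1_{e_j>\theta}\big)\,de_j.
\end{equation}
The positive part of $da_j$ is carried by the support of $G_j$, and its negative part by that of $\tilde G_j$. So the first sum is nonnegative by (\ref{contact}).

By (\ref{envelope}), $de_j$ has density $h_j-\tilde h_j$, where $h_j:=(1/L_j-1)/(\varphi_j-b)$. Also, $a_j$ has the sign of $\tilde\varphi_j-\varphi_j$. The indicators in the second sum differ in two cases.
\begin{itemize}
\item If $s_j\leq\theta<e_j$, then $a_j<0<e_j$, so $h_j<\tilde h_j$.
\item If $e_j\leq\theta<s_j$, then $a_j>0$ and $1/L_j\geq(1-\theta)/\tilde L_j$. So $h_j>\tilde h_j-\theta\lambda_j$, where
\[
\lambda_j:=\frac{1}{\tilde L_j(\tilde\varphi_j-b)}=-\frac{d}{db}\ln(\tilde E_j-1).
\]
\end{itemize}
The function $\lambda:=\sum_j\lambda_j$ is integrable on $[r,b]$ for every $b<b^*$, and
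\begin{equation}\label{mono}
\Lambda_\theta(b')\geq\Lambda_\theta(b)-\theta\int_{b'}^b\lambda\qquad\text{for }r\leq b'<b<b^*.
\end{equation}

\emph{Step 2 ($\Lambda_0$ vanishes).} If the highest bids differ, then as $b\uparrow b^*$ the $a_j$ and $e_j$ either all tend to $+\infty$ or all tend to $-\infty$. So $\Lambda_0=0$ near $b^*$. If the highest bids agree, (\ref{envelope}) shows that $L_j$ and $\tilde L_j$ are both asymptotic to $(b^*-b)/(\overline v_j-b^*)$. Then $e_j\to0$, and $\Lambda_0\geq\sum_ja_j^+-D^+-o(1)\geq-o(1)$. In either case, (\ref{mono}) gives $\Lambda_0\geq0$ everywhere.

At $r$, Lemma~\ref{structure}(i) allows at most one positive and one negative $a_j$. Let $\mu_+$ and $\mu_-$ be their absolute values, taken to be zero if absent. Since $s_j=D=\mu_+-\mu_-$ and $e_j=D-a_j$,
\[
\Lambda_0(r)=(n-1)D^+-\sum_j(D-a_j)^+=-\min\{\mu_+,\mu_-\}.
\]
As $\Lambda_0$ is nonincreasing in $b$, it is identically zero. Two facts follow. First, at most one $a_j(r)$ is nonzero, which gives $\Lambda_\theta(r)=0$ for every $\theta\geq0$. Second, $1_{s_j>0}=1_{e_j>0}$ almost everywhere, because the inequalities in the two cases of Step~1 are strict.

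\emph{Step 3 ($D$ vanishes).} Consider the integer
\[
N(b):=\lim_{\theta\downarrow0}\frac{\Lambda_\theta(b)}{\theta}=\#\{j:e_j>0\}-\#\{j:s_j>0\}+1_{D>0}.
\]
By (\ref{mono}), $N(b')\geq N(b)$ whenever $b'<b$ and $\int_{b'}^b\lambda<1$. Finitely many such steps give $N(b)\leq N(r)=0$. But $N=1_{D>0}$ almost everywhere, by Step~2. So $D\leq0$, and exchanging the two equilibria gives $D=0$. In particular, the highest bids agree, and $a_j(r)=0$ for every $j$.

\emph{Step 4 (each $a_j$ vanishes).} Suppose that $a_j>0$ on a maximal interval $(b_1,b_2)$. Since $a_j(b_1)=0$, the point $b_1$ lies in the support of $\tilde G_j$. So $E_j(b_1)\leq\tilde E_j(b_1)$ by (\ref{contact}). Similarly, $E_j(b_2)\geq\tilde E_j(b_2)$: either $b_2=b^*$, or $a_j(b_2)=0$ and $b_2$ lies in the support of $G_j$. But $\varphi_j<\tilde\varphi_j$ on the interval, so (\ref{envelope}) makes $E_j/\tilde E_j$ strictly decreasing there, a contradiction.

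By symmetry, $G_j=\tilde G_j$ for every $j$. Since higher types bid weakly more, the bid distributions determine the strategies up to null sets. \qed

\section{Proofs for Section~\ref{large}}

\subsection{Proof of Lemma~\ref{closing}}\label{pf closing}

The \emph{benchmark} is the auction with values uniform on $[0,1]$ and reserve price $r_0\in(0,1)$. Let $\overline W(v):=W_j(v\one)$ and
\[
\beta_\epsilon(v):=v-\frac{\int_{r_0}^v\overline W-\epsilon}{\overline W(v)}.
\]
Each $\beta_\epsilon$ gives a symmetric solution of (\ref{foc}) with highest bid $\beta_0(1)+\epsilon$, and $\beta_0$ is the symmetric equilibrium. Between its endpoints, $\beta_0$ traces a path on the diagonal. Raising $\epsilon$ perturbs this path by a positive multiple of $\one$.

\emph{Step 1 (a family of auctions).} Let $x$ be a reversing path on $[t_0,t_1]$. Choose $0<x^-<\min_jx_j(t_0)$, $x^+>\max_jx_j(t_1)$ and $r_0<e^{-x^+}$. For $\lambda\in[t_0,t_1]$, join five pieces:
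\begin{enumerate}
\item the benchmark, from its highest bid to the point $x^-\one$;
\item a curve from $x^-\one$ to $x(t_0)$, with initial direction $\one$ and final direction $x'(t_0)$;
\item the path $x$ on $[t_0,\lambda]$;
\item a curve from $x(\lambda)$ to $x^+\one$, with initial direction $x'(\lambda)$ and final direction $\one$;
\item the benchmark, from $x^+\one$ to its reserve price.
\end{enumerate}
For pieces 2 and 4, take cubic B\'ezier curves with strictly increasing control points that are continuous in $\lambda$. Traverse them as in Lemma~\ref{accel}, with constants $M$ and $M'$ that do not depend on $\lambda$. Change time affinely on successive pieces so that the whole is $C^1$.

Follow the perturbation induced by raising $\epsilon$. Choose $M'$ large, and then $M$ large. By Lemma~\ref{accel}, the perturbation enters piece~3 with a direction arbitrarily close to $x'(t_0)$. Because $x$ is reversing, the same lemma shows that it leaves piece~4 with
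\begin{equation}\label{signs}
\sum_j\delta_j>0\ \text{ if }\lambda=t_0,\qquad \sum_j\delta_j<0\ \text{ if }\lambda=t_1.
\end{equation}
On piece~5, the linearized flow commutes with permutations of the bidders, so it preserves these signs.

Now mollify the joined path at a small scale, using cutoffs inside pieces 1 and 5. Its first derivative is Lipschitz on the affected interval. Hence the new $R_j''$ differs uniformly little from the mollification of the old one, and it remains positive. The coefficients of (\ref{linear}) converge boundedly almost everywhere as the scale shrinks, so (\ref{signs}) survives.

For each $\lambda$, the path now defines smooth value distributions with positive densities. Near both ends, these are the same for all bidders and are affine images of the uniform distribution. Continue the lower uniform piece below the reserve price until it reaches probability zero. The result is an auction with a common support and a binding reserve price, in which the path is an equilibrium. Everything depends continuously on $\lambda$, and adding a constant to values and bids makes them positive.

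\emph{Step 2 (the lower boundary condition).} Use the benchmark's units on piece~5. There, (\ref{foc}) reads $H(G)\,dG/db=(W_j/(G_j-b))_j$, where $H:=\partial W/\partial G$. Substitute $b=r_0+\tau^2$ and $G=r_0\one+\tau y$. In the time $\ln\tau$, this gives the smooth autonomous system
\[
\dot\tau=\tau,\qquad \dot y=2H^{-1}\Big(\frac{W_j}{y_j-\tau}\Big)_j-y.
\]
At $\tau=0$, $H=H_0(\one\one^\top-I)$ for some $H_0>0$. The system has the rest point $(0,y^*\one)$, where $(y^*)^2=2\overline W(r_0)/((n-1)H_0)$. The benchmark converges to this point as $\tau\downarrow0$, since $\beta_0(v)-r_0\sim(v-r_0)^2/(y^*)^2$.

The Jacobian in $y$ at the rest point is $-(n-1)(\one\one^\top-I)^{-1}-I$. The eigenvalues of the full system are therefore $1$, $-2$, and $n-2>0$ with multiplicity $n-1$. By the unstable manifold theorem (Teschl, 2012, Section~9.2), the points whose backward orbits stay near the rest point form a $C^1$ manifold of dimension $n$, and these orbits converge to it.

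Fix a bid $b_*$ in the unmollified part of piece~5. Since $\dot\tau\neq0$, the manifold induces a $C^1$ hypersurface of states $x$ at $b_*$, passing through the benchmark state. This hypersurface is invariant under permutations. As $n\geq3$, its normal at the benchmark state is $\one$. Write it locally as $\Phi(x)=0$, with $\nabla\Phi=\one$ at that state. A solution that starts on it, close enough to the benchmark, stays uniformly close in the variable $y$. It therefore has $dG/db\gg0$ and satisfies $G_j(r_0)=F_j(r_0)$ for every $j$.

\emph{Step 3 (a second equilibrium).} In auction $\lambda$, start from $\beta_\epsilon$ at the top and solve (\ref{foc}) down to $b_*$. For small $\epsilon$, uniformly in $\lambda$, this solution exists and is strictly monotone. Let $f(\lambda,\epsilon)$ be the value of $\Phi$ at its endpoint. Then $f$ is continuous and $f(\lambda,0)=0$. By (\ref{signs}),
\[
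\partial_\epsilon f(t_0,0)>0>\partial_\epsilon f(t_1,0).
\]
Fix a small $\epsilon>0$. The intermediate value theorem gives $\lambda$ with $f(\lambda,\epsilon)=0$. By Step~2 and the sufficient conditions in Section~\ref{model}, this solution extends to an equilibrium of auction $\lambda$. Its highest bid differs from that of the equilibrium in Step~1. \qed

\subsection{Proof of Lemma~\ref{crowd}}\label{pf crowd}

\emph{Step 1 (the limit model).} Give each of the $n-m$ crowd members the coordinate $x_0/(n-m)$. Let
\[
X:=\sum_{l=0}^mx_l,\qquad z:=x_0+2-m+\sum_{l=1}^me^{x_l},\qquad p_j:=e^{x_j}/z\quad(j\geq1).
\]
As $n\to\infty$, the functions (\ref{rho}) converge, with all derivatives and uniformly on compact sets, to
\[
\rho_0=X-\ln(z-1),\qquad \rho_j=X-2\ln z-\ln\big(p_j(1-p_j)\big)\quad(j\geq1).
\]
On compact sets of feasible shares, their Jacobian in $(x_0,\dots,x_m)$ is $K(p)+O(1/z)$. For perturbations that treat crowd members alike, (\ref{linear}) keeps its form in these $m+1$ coordinates. I work in this limit model until Step~4, and allow $R_j''=0$.

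Feasibility is preserved when a weight falls. It is also preserved when $p_1$ falls. Indeed, $u_j:=p_j/(1-p_1)$ lies in $(0,w_j)$ and satisfies $p_1=u_j(1-u_j)/(w_j-u_j^2)$, which is increasing in $u_j$, while feasibility means $\sum_{j\geq2}u_j<1$. Every move thus has a feasible route: lower $p_1$ if necessary, lower the weights, and then raise $p_1$ if necessary. All estimates below are uniform on a compact feasible neighborhood of these routes.

\emph{Step 2 (slow paths).} Put $t=e^s$, where $s\geq s_0$ and $s_0$ is large. In this step and the next, primes denote derivatives in $s$. Choose a $C^2$ function $p_1(s)$ and, for $j\geq2$, continuous and piecewise $C^1$ functions $g_j(s)$, such that
\[
|p_1'|+|p_1''|\leq\epsilon/s,\qquad 0\leq g_j'\leq\epsilon/s.
\]
These bounds allow $(p_1,(1/g_j))$ to follow any of the routes, because $\int ds/s$ diverges. Define $f_j$ by $f_j'+f_j=g_j$ and $f_j(s_0)=g_j(s_0)$, and put $f_1=g_1=1$. Then $0\leq g_j-f_j=f_j'\leq2\epsilon/s$ and $|f_j''|\leq2\epsilon/s$. So the shares $p(s)$ of the configuration $(p_1,(1/f_j))$ satisfy $|p'|+|p''|=O(\epsilon/s)$.

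With $q:=1-\sum_jp_j$, define $z(s)$ by
\begin{equation}\label{clock}
s=qz+(m-2)(1+\ln z)+\sum_{j\geq1}\ln p_j-\ln\big(p_1(1-p_1)\big).
\end{equation}
Set $x_0:=qz+m-2$ and $x_j:=\ln(p_jz)$ for $j\geq1$. By Step~1,
\[
R_j=tf_j\quad(j\geq0),\qquad\text{where } f_0:=p_1(1-p_1)\frac{z^2}{z-1}.
\]
Let $g_0:=f_0+f_0'$, so that $dR_j/dt=g_j$ for every $j$.

Equation (\ref{clock}) gives $qz\sim s$. Differentiating it twice gives $s(\ln z)'=1+O(\epsilon)+o(1)$ and $s(\ln z)''=O(\epsilon)+o(1)$, where $o(1)$ refers to $s\to\infty$. It follows that
\begin{equation}\label{rates}
x_0'=1+o(1),\qquad sx_j'=1+O(\epsilon)+o(1)\quad(j\geq1),\qquad \frac{sg_0'}{f_0}=1+O(\epsilon)+o(1).
\end{equation}
For small $\epsilon$ and large $s_0$, all coordinates are therefore positive and increasing, and every $R_j$ is convex in $t$. Equation (\ref{linear}) becomes
\begin{equation}\label{slow linear}
\omega_j'=\frac{g_j'}{f_jx_j'}\,\delta_j.
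\end{equation}
At $s_0$, the initial perturbation $\delta=x'$ has $\omega_j=1$ for every $j\geq1$. The initial $\omega_0$ will be irrelevant, since no set $A$ contains $0$.

\emph{Step 3 (carrying out a move).} Let the move have the set $A$ and target weights $w_j$. Keep $g_j$ constant for $j\in A$, so that these $\omega_j$ stay constant. Follow the route until $p_1$ is at its target and $g_j=1/w_j-1/s$ for every $j\geq2$ outside $A$. Maintain these relations from then on.

Now $|p'|+|p''|=O(s^{-2})$, so the terms $O(\epsilon)$ drop out of (\ref{rates}). In the time $\ln s$, the coefficient in (\ref{slow linear}) converges to $w_j$ for $j\geq2$ outside $A$, and to $1$ for $j=0$. The components of $\omega$ outside $A$ thus obey an affine system with convergent coefficients. Its limiting matrix is a block of $B(p)^{-1}$, negative definite by Lemma~\ref{signature}(b), multiplied on both sides by positive diagonal matrices. All its eigenvalues are negative. Hence $\omega$ converges to the vector defined by (\ref{move}).

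Stop at a large $s$ and begin the next move. The errors in $\omega$ and in the weights can be made as small as desired, and moves depend continuously on both. After the last move, $\omega$ therefore converges to a vector with $\omega_0<0$. In the limit model, $J$ is a positive multiple of
\[
x_0'\omega_0+\sum_{j\geq1}\frac{z-e^{x_j}}{z-1}\,x_j'\omega_j,
\]
which is eventually negative by (\ref{rates}). End the path at such a time.

\emph{Step 4 (a finite crowd).} Replace $x(t)$ by $x(t+\eta t^2)$ for a small $\eta>0$. This makes every $R_j''$ positive and bounded away from zero, and it preserves the final sign of $J$. The path is now fixed and compact. By the convergence in Step~1, the same coordinates give a reversing path for every sufficiently large $n$. \qed

\subsection{Proof of Proposition~\ref{moves}}\label{pf moves}

By Lemma~\ref{signature}(b), (\ref{move}) has a unique solution that is continuous on $\{p\geq0,\ \sum_jp_j<1\}$. I may therefore allow $p_1=0$, zero weights, and weights that only weakly fall. A small perturbation turns any such finite sequence into a sequence of moves, and it preserves a strict final inequality.

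\emph{Step 1 (formulas).} Let $U:=\sum_{l\in A}(1-p_l)\delta_l$ and $V:=\sum_{l\in A}p_l\delta_l$. For $j\geq1$, the equation $\omega=K(p)\delta$ reads
\begin{equation}\label{UV}
(1-p_j)(U-\omega_j)=p_jV+(1-2p_j)\delta_j.
\end{equation}
A move thus sets $\omega_0=U$, and it sets $\omega_j=U-p_jV/(1-p_j)$ for $j\geq1$ outside $A$. If no share equals $1/2$, eliminating $\delta$ gives
\begin{equation}\label{V}
V\Big(1+\sum_{j\in A}\frac{p_j^2}{1-2p_j}\Big)=\sum_{j\in A}\frac{p_j(1-p_j)}{1-2p_j}\,(U-\omega_j).
\end{equation}
At $p=0$, everyone outside $A$ receives $U=\sum_{j\in A}\omega_j/(|A|-1)$.

Take bidders $1,2,3,4$, with $(w_2,w_3,w_4)=(1-\alpha,\alpha,\alpha/2)$ for a small $\alpha>0$. Add a \emph{pool} $P$ of $\nu$ bidders with zero weight. Pool members will always have a common number $\omega_j=\zeta$.

If $P\subseteq A$, then $U\to\zeta$ as $\nu\to\infty$. Indeed, each pool member has $\delta_j=U-\zeta$. The other equations (\ref{UV}) for $j\in A$ have a principal submatrix of $S(p)$ as their matrix. So they determine the other $\delta_j$ as affine functions of $U$ that do not depend on $\nu$. The definition of $U$ then gives the claim.

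\emph{Step 2 (preparation).} At $p=0$, alternate $A=\{1,2\}$ and $A=\{1,3\}$. After $L$ moves, $\omega_1=1$ and every other component is $L$ or $L+1$. Moves are linear, so I may divide by $L$. Until Step~5, I work in the limit $L,\nu\to\infty$. The state is then $\omega_1=0$ and $\omega_j=1$ for every $j\neq1$.

\emph{Step 3 (lowering the pool's number).} At $p_1=3/4$, the shares are
\[
p_2=\frac14-\frac{3\alpha}{8},\qquad p_3=\frac{3\alpha}{16},\qquad p_4=\frac{3\alpha}{32},
\]
up to $O(\alpha^2)$. They sum with $p_1$ to $1-3\alpha/32+O(\alpha^2)$, so the configuration is feasible. Starting from $\omega_1=0$, $\omega_3=1$ and a pool at $\zeta$, make four moves.
\begin{enumerate}[(a)]
\item Take $p=0$ and $A=\{1,3\}\cup P$. This sets $\omega_2=\omega_4=\zeta$.
\item Take $p_1=3/4$ and $A=\{1,2,3\}\cup P$. In (\ref{V}), the bracket is $-9\alpha/16+O(\alpha^2)$, and the right side is $\frac38(\omega_1-\omega_2)+O(\alpha)$. So $V=2\zeta/(3\alpha)+O(1)$, and the move sets $\omega_4=\frac{15}{16}\zeta+O(\alpha)$.
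\item Take $p_1=3/4$ and $A=\{1,3,4\}\cup P$. The bracket is $-1/8+O(\alpha^2)$, and the right side is $-\frac38\zeta+O(\alpha)$. So $V=3\zeta+O(\alpha)$, and the move sets $\omega_2=O(\alpha)$.
\item Take $p=0$ and $A=\{1,2,3,4\}$. The pool's number becomes $\frac13(1+\frac{15}{16}\zeta)+O(\alpha)$.
\end{enumerate}
These moves leave $\omega_1$ and $\omega_3$ unchanged. The map $\zeta\mapsto\frac13(1+\frac{15}{16}\zeta)$ has slope $5/16$ and fixed point $16/33$, so four rounds take $\zeta=1$ below $0.49$. Fix $\alpha$ so small that $\zeta<1/2$ after four rounds.

\emph{Step 4 (a negative component).} Lower $w_4$ to zero, and take $A=\{1,3\}\cup P$ and $p_1=1-\eta$. This is feasible for every $\eta\in(0,1)$, because $u_2+u_3<w_2+w_3=1$ in the notation of Appendix~\ref{pf crowd}.

As $\eta\to0$, we have $p_2\sim(1-\alpha)\eta$ and $p_3\sim\alpha\eta$. The bracket in (\ref{V}) is asymptotic to $-(1-\alpha^2)\eta^2$, and the right side is $-\eta[\zeta-\alpha(\zeta-1)]+O(\eta^2)$. The new $\omega_2$ therefore converges to
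\[
\zeta-\frac{\zeta-\alpha(\zeta-1)}{1+\alpha}=\frac{\alpha(2\zeta-1)}{1+\alpha}<0.
\]
Fix $\eta$ so small that $\omega_2<0$.

\emph{Step 5 (passing the sign to the crowd).} At $p=0$, alternate $A=\{1,2,3\}$ and $A=\{1,2,4\}$. Successive values of $U$ follow the map $U\mapsto(\omega_2+U)/2$, so $\omega_0=U$ is negative after finitely many moves. This strict inequality persists for large finite $L$ and $\nu$. \qed

\subsection{Proof of Theorem~\ref{multi}(ii)}\label{pf more units}

Take $d:=k-2$ identical \emph{strong} bidders and $n':=n-d$ \emph{ordinary} bidders, where $n'$ is large enough for part (i). The strong bidders will always bid near the top. At lower bids, the ordinary bidders then compete for two units.

\emph{Step 1 (two groups).} Suppose that all strong bidders have $G_j=g\in[0,1)$ and all ordinary bidders have $G_j=\hat g\in(0,1)$. Use subscripts $s$ and $o$ for the two groups. The Jacobian of $(W_s,W_o)$ in $(g,\hat g)$ is
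\[
T=\begin{pmatrix}(d-1)H_{ss}&n'H_{so}\\ dH_{so}&(n'-1)H_{oo}\end{pmatrix}.
\]
Each $H$ is the probability that, apart from two bidders of the indicated groups, exactly $k-1$ bid higher. Both $H_{so}$ and $H_{oo}$ are positive.

I claim that $\det T<0$. This is clear if $d=1$. Otherwise, remove two bidders from each group, and let $q_i$ be the probability that exactly $k-1-i$ of the rest bid higher. Then
\[
H_{so}^2-H_{ss}H_{oo}=(q_1^2-q_0q_2)(g-\hat g)^2\geq0,
\]
because a sum of independent Bernoulli variables has a log-concave distribution. This proves the claim, and $T^{-1}$ has positive off-diagonal entries.

\emph{Step 2 (a new first piece).} Replace piece~1 in Appendix~\ref{pf closing} by three parts.
\begin{itemize}
\item Start with the symmetric $k$-unit benchmark for all $n$ bidders.
\item Continue along a smooth curve on which $g$ and $\hat g$ have negative derivatives, until $g=0$ at a time $t_e$, with $\hat g$ still close to $1$. As in Lemma~\ref{accel}, traverse it with enough acceleration to make $R_s''$ and $R_o''$ positive. Smooth the junction as before.
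\item Let the ordinary bidders follow the two-unit benchmark for a short time, with time rescaled so that $R_o'$ is continuous at $t_e$. Choose $x^-$ as the endpoint of this part.
\end{itemize}
Pieces 2--5 are as before, for the ordinary bidders. This defines distributions with the stated properties.

Raise the highest bid slightly. Initially, $\omega_s$ and $\omega_o$ are positive. They remain positive up to $t_e$, because the linear system for them has nonnegative off-diagonal coefficients, by Step~1. The perturbed solution reaches $g=0$ transversally, and $\rho_o'$ is continuous there, so $\omega_o$ does not jump. After the strong bidders finish, the perturbed solution therefore follows $\beta_\epsilon$ for a small $\epsilon>0$. Step~3 of Appendix~\ref{pf closing} now gives, for some $\lambda$, two solutions that meet all boundary conditions.

\emph{Step 3 (the strong bidders' incentives).} It remains to check that the lowest strong type does not gain by bidding below $-t_e$. Higher types then do not gain either, by single crossing. The condition is that $R_s$ stay above its left tangent at $t_e$.

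Let $\xi$ be the value of $-g'$ just before $t_e$. Since $W_o'$ is continuous, $-W_s'$ jumps at $t_e$ by $-\xi\det T/T_{22}>0$. So $R_s$ lies strictly above the tangent throughout the third part, if that part is short. Afterwards, $R_s$ keeps increasing. The total duration of pieces 2--5 tends to zero as $M\to\infty$, uniformly in $\lambda$. For large $M$, the tangent therefore never catches up. The same strict inequalities hold for the second solution when $\epsilon$ is small. Both solutions are equilibria. \qed

\end{document}
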